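\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\per}{\operatorname{per}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\defeq}{\stackrel{\textup{def}}{=}}

\title{\bf Permanents, Kronecker Products and Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how large the permanent of a Kronecker product of nonnegative matrices can be. In 1966 Brualdi showed that there is a least constant $K_{m,n}$ such that $\per(A\otimes B)\le K_{m,n}\per(A)^n\per(B)^m$ for all nonnegative $A$ and $B$ of orders $m$ and $n$. He conjectured that it is attained by the all-ones matrices.
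We show that this conjecture is false, and we determine the constant exactly when one of the orders is two: $K_{m,2}=2^{m-2}+\frac12$. This equals the conjectured value for $m\le 3$, is larger for every $m\ge4$, and exceeds it asymptotically by a factor of $\sqrt{\pi m}/4$. For $m\ge 4$ we also find all the extremal matrices.
The main step is a sharp inequality for the number of loops formed by two independent random perfect matchings of an arbitrary weighted bipartite graph.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $A=(a_{ij})$ be a nonnegative matrix of order $m$. Its permanent
$$\per(A)\defeq\sum_{\pi\in S_m}\prod_{i=1}^m a_{i\pi(i)}$$
is the total weight of the perfect matchings in the bipartite graph with edge weights $a_{ij}$. If $B$ has order $n$, the Kronecker product $A\otimes B$ has order $mn$, and its determinant is $\det(A)^n\det(B)^m$. What survives of this identity for the permanent?

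Brualdi \cite{Brualdi} answered this in one direction: for nonnegative matrices,
$\per(A\otimes B)\ge \per(A)^n\per(B)^m$. He also showed that every term in the expansion of the left side is a term in the expansion of the right side. Hence there is a least number $K_{m,n}=K_{n,m}$ such that
\begin{equation}\label{eq:K}
\per(A\otimes B)\le K_{m,n}\,\per(A)^n\per(B)^m
\end{equation}
for all nonnegative $A$ and $B$. Substituting the all-ones matrices $J_m$ and $J_n$ gives a lower bound on $K_{m,n}$, and Brualdi conjectured that this bound is the true value:
\begin{equation}\label{eq:conj}
K_{m,n}\stackrel{?}{=}\frac{(mn)!}{(m!)^n\,(n!)^m}.
\end{equation}
The corresponding questions for positive semidefinite matrices were taken up by Marcus \cite{Marcus}. We know of no earlier counterexample to \eqref{eq:conj}, and of no earlier determination of $K_{m,2}$ for general $m$.

The conjecture is a natural one, since all-ones matrices are extremal in several basic inequalities for permanents. The best known is the van der Waerden bound, proved by Egorychev \cite{Egorychev} and Falikman \cite{Falikman}. A recent example is Mehrdad's comparison between the permanent and the hafnian of a Lorentzian matrix \cite{Mehrdad}. On the other hand, sparse matrices can behave very differently. Gurvits \cite{Gurvits} used the matrix of a long cycle to refute a log-concavity conjecture of Bapat, and the same matrix plays a central role here.

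Inequalities such as \eqref{eq:K} also arise in approximate counting. The quantity $\per(A\otimes\frac1nJ_n)^{1/n}$ is the degree-$n$ scaled Sinkhorn permanent of Huang, Kashyap and Vontobel \cite{HKV}, who bound its ratio to $\per(A)$. The closely related permanents of double covers have been studied by Csikv\'ari \cite{Csikvari} and by Ng and Vontobel \cite{NgVontobel}. These two works superimpose a pair of perfect matchings and count the resulting loops. This is the double-dimer model of statistical physics, see for instance \cite{Kenyon}, and it is our starting point as well.

\subsection{Our Contribution}
We disprove \eqref{eq:conj} and replace it by the correct formula when one of the two orders is $2$. The counterexample is simple. Most of the work goes into showing that no pair of matrices does better than it, at any order. We do not determine $K_{m,n}$ when both $m$ and $n$ are at least $3$.

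\subsubsection{Informal Statement of Our Results}
For $n=2$ the right side of \eqref{eq:conj} is $\binom{2m}{m}2^{-m}$, which is asymptotic to $2^m/\sqrt{\pi m}$. Our first result shows that the true constant has no factor of $\sqrt m$.

\begin{theorem}[The Optimal Constant, see Theorem \ref{thm:kron} and Corollary \ref{cor:false}]
For every $m\ge1$,
$$K_{m,2}=K_{2,m}=2^{m-2}+\tfrac12.$$
Consequently, \eqref{eq:conj} fails for $n=2$ and every $m\ge4$.
\end{theorem}

\noindent
The smallest of these counterexamples has order $8$. If $A$ is the $4\times4$ matrix of an $8$-cycle and $B=J_2$, then $\per(A\otimes B)=288$, whereas \eqref{eq:conj} would bound it by $280$.

The theorem is equivalent to a statement about random matchings. The union of two perfect matchings consists of doubled edges and cycles, and we call both kinds of component \emph{loops}.

\begin{theorem}[Few Loops Are Unlikely, see Theorem \ref{thm:loops}]
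Draw two perfect matchings of a weighted bipartite graph on $m+m$ vertices, independently and with probability proportional to their weights. If $c$ is the number of loops in their union, then
$$\E\big[2^{-c}\big]\le \tfrac14+2^{-m-1}.$$
For $m\ge4$, equality holds only for a cycle of length $2m$ whose two perfect matchings have equal weight.
\end{theorem}

\subsection{Technical Overview}
The permanent $\per(A\otimes B)$ depends on a $2\times2$ matrix $B$ only through its two diagonal products. The arithmetic--geometric mean inequality then shows that $B=J_2$ is the worst case. For this choice the ratio in \eqref{eq:K} equals $\E[2^{m-c}]$. Thus we seek the weights under which two random matchings form as \emph{few} loops as possible.

For $A=J_m$ the loops are the cycles of a uniformly random permutation, and there are typically about $\ln m$ of them. For a long cycle, the two matchings differ with probability $\frac12$, and then there is just one loop. This already refutes the conjecture. It remains to ask:
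\begin{center}Can any matrix do better than the cycle?\end{center}

We treat the probabilities of the possible lists of loop sizes as variables, collect linear constraints on them, and combine these constraints into a certificate. The first constraint comes from the Alexandrov--Fenchel inequality. In the language of loops, it says that two given rows lie on a common loop with probability at most $\frac12$. Let $x$ be the fraction of pairs of rows that share a loop, so that $\E[x]\le\frac12$. If we had
\begin{equation}\label{eq:wish}
2^{m-c}\le 1+(2^{m-1}-1)\,x
\end{equation}
for every outcome, we would be done. Inequality \eqref{eq:wish} is tight for both outcomes that occur on the cycle. However, it is false for two loops of nearly equal size, so the bound on $\E[x]$ does not suffice.

To repair this we condition on the larger of the two loops. The rest of the configuration is again a pair of independent random matchings, on a smaller graph, and the Alexandrov--Fenchel inequality applies to it afresh. It shows that the rest splits into several loops at least as often as it forms a single one. Hence the outcomes that violate \eqref{eq:wish} can be charged to outcomes with one long loop and at least two more. These satisfy \eqref{eq:wish} with enough room to spare. This argument works for $m=5$ and all $m\ge7$. Order $6$ needs two further applications of the same conditioning, and order $4$ also uses $\det(A)^2\ge0$.

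\subsection{Organization of the Rest of the Paper}
Section \ref{sec:prelim} defines loops and their types and states our results formally. Section \ref{sec:examples} evaluates the two competing examples. In Section \ref{sec:reduction} we reduce the problem on Kronecker products to the problem on loops. Section \ref{sec:constraints} derives the linear constraints, and Section \ref{sec:certificate} combines them to prove the bound and identify the cases of equality. Two standard facts are proved in Appendix \ref{sec:omit}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All matrices are real and nonnegative. We write $[m]=\{1,\dots,m\}$. The rows and columns of $A\otimes B$ are indexed by pairs, and its entry in row $(i,s)$ and column $(j,t)$ is $a_{ij}b_{st}$. For $\pi\in S_m$, let $P_\pi$ be the matrix with ones in the positions $(i,\pi(i))$, and let $w(\pi)\defeq\prod_i a_{i\pi(i)}$. For a nonnegative integer matrix $T$, let $A^T\defeq\prod_{i,j}a_{ij}^{T_{ij}}$, with $0^0=1$. This notation never denotes a transpose.

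A partition $\lambda$ of $m$ is a list $\lambda_1\ge\lambda_2\ge\cdots$ of positive integers with sum $m$, and $1^k$ stands for $k$ parts equal to $1$. We write $c(\lambda)$ for the number of parts and set
$$e(\lambda)\defeq\sum_i\binom{\lambda_i}{2}.$$
A \emph{proper hook} is a partition $(\ell,1^{m-\ell})$ with $2\le\ell\le m-1$.

\subsection{Random Matchings, Loops and Types}
Suppose that $\per(A)>0$. A \emph{random pair} for $A$ consists of two independent permutations $\pi,\sigma\in S_m$, each taking the value $\rho$ with probability $w(\rho)/\per(A)$. The symbols $\P$ and $\E$ refer to this pair.

\begin{definition}
The \emph{loops} of $(\pi,\sigma)$ are the orbits of $\sigma^{-1}\pi$ on the set $[m]$ of rows. The \emph{type} of the pair is the partition $\lambda$ of $m$ formed by the sizes of its loops. We write $p_\lambda$ for the probability that a random pair has type $\lambda$, and $u\sim v$ if rows $u$ and $v$ lie in the same loop.
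\end{definition}

\noindent
We abbreviate $c(\lambda)$ and $e(\lambda)$ to $c$ and $e$ when $\lambda$ is the type of a random pair. Thus $c$ is the number of loops, and $e$ is the number of unordered pairs of distinct rows that share a loop.

Let $\mathcal T$ be the set of nonnegative integer matrices of order $m$ whose row and column sums all equal $2$. We view $T\in\mathcal T$ as a bipartite multigraph on the rows and columns. Each of its components is a doubled edge or a cycle of even length at least $4$. Let $d(T)$ and $k(T)$ be the numbers of components of these two kinds. The next two lemmas are standard, and their proofs appear in Appendix \ref{sec:omit}.

\begin{lemma}\label{lem:super}
For $T\in\mathcal T$ there are exactly $2^{k(T)}$ ordered pairs $(\pi,\sigma)$ with $P_\pi+P_\sigma=T$. For each of them $w(\pi)w(\sigma)=A^T$, and the loops are the row sets of the components of $T$.
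\end{lemma}

\begin{lemma}\label{lem:sign}
For a random pair, $\P[m-c\text{ is odd}]\le\frac12$.
\end{lemma}

\subsection{Formal Statement of Our Results}
We first name the extremal matrices.

\begin{definition}
A matrix $A$ of order $m\ge2$ is a \emph{balanced cycle} if, after permuting its rows and columns, its positive entries are exactly the $a_{ii}$ and $a_{i,i+1}$, with indices modulo $m$, and $\prod_i a_{ii}=\prod_i a_{i,i+1}$.
\end{definition}

\begin{theorem}\label{thm:kron}
Let $A$ and $B$ be nonnegative matrices of orders $m\ge1$ and $2$. Then
\begin{equation}\label{eq:main}
\per(A\otimes B)\le\big(2^{m-2}+\tfrac12\big)\per(A)^2\per(B)^m,
\end{equation}
and the constant is the best possible for every $m$. If $m\ge4$ and both $\per(A)$ and $\per(B)$ are positive, then equality holds if and only if $A$ is a balanced cycle and $b_{11}b_{22}=b_{12}b_{21}$.
\end{theorem}

\begin{corollary}\label{cor:false}
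For $n=2$, the formula \eqref{eq:conj} is correct if $m\le3$ and incorrect if $m\ge4$. The ratio of the true to the conjectured value is $(1+o(1))\sqrt{\pi m}/4$ as $m\to\infty$.
\end{corollary}

\noindent
Taking $B=\frac12J_2$ in \eqref{eq:main} gives the sharp lower bound on the permanent in terms of the degree-$2$ scaled Sinkhorn permanent:
$$\per(A)\ge\frac{2}{\sqrt{1+2^{1-m}}}\;\per\big(A\otimes\tfrac12J_2\big)^{1/2}.$$
We deduce Theorem \ref{thm:kron} from the following result.

\begin{theorem}\label{thm:loops}
Let $A$ be a nonnegative matrix of order $m\ge 1$ with $\per(A)>0$. Then a random pair for $A$ satisfies
\begin{equation}\label{eq:loops}
\E\big[2^{m-c}\big]\le2^{m-2}+\tfrac12.
\end{equation}
For $m\ge4$, equality holds if and only if $A$ is a balanced cycle.
\end{theorem}

\subsection{The Alexandrov--Fenchel Inequality}
The only external result that we use is the permanent case of Alexandrov's inequality \cite{Alexandrov}. Proofs in this form can be found in \cite{Egorychev,vanLint}.

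\begin{theorem}\label{thm:AF}
Let $A$ be a nonnegative square matrix and let $u\ne v$ be two of its rows. Let $A_{uu}$ be obtained from $A$ by replacing row $v$ with a copy of row $u$, and let $A_{vv}$ be obtained by replacing row $u$ with a copy of row $v$. Then
$$\per(A_{uu})\per(A_{vv})\le\per(A)^2.$$
\end{theorem}

\section{Examples of Matrices}\label{sec:examples}
The following two examples are useful to keep in mind.

\medskip\noindent
{\bf The All-Ones Matrix.} Since $J_m\otimes J_2=J_{2m}$, the ratio in \eqref{eq:K} for this pair is
$$\frac{(2m)!}{(m!)^2\,2^m}=2^m\kappa_m,\qquad\text{where }\ \kappa_m\defeq\binom{2m}{m}4^{-m}.$$
This is the conjectured value of $K_{m,2}$.

\medskip\noindent
{\bf The Cycle.} Let $m\ge2$, and suppose that the positive entries of $A$ are exactly the $a_{ii}$ and $a_{i,i+1}$. Only two permutations have positive weight, the identity and the cyclic shift. Let $t$ and $1-t$ be their probabilities. A random pair has type $(m)$ with probability $2t(1-t)$ and type $(1^m)$ otherwise. Hence
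\begin{equation}\label{eq:cycle}
\E\big[2^{m-c}\big]=1+2t(1-t)\big(2^{m-1}-1\big).
\end{equation}
This equals $2^{m-2}+\frac12$ if and only if $t=\frac12$, that is, if and only if $A$ is a balanced cycle.

\medskip\noindent
Comparing the two values gives Corollary \ref{cor:false}.

\begin{proof}[Proof of Corollary \ref{cor:false}, assuming Theorem \ref{thm:kron}]
After dividing by $2^m$, we must compare $\kappa_m$ with $\frac14+2^{-m-1}$. For $m=1,2,3$ both numbers equal $\frac12,\frac38,\frac5{16}$ respectively. For $m=4$ they are $\frac{35}{128}$ and $\frac{36}{128}$. The sequence $\kappa_m$ is decreasing, so for $m\ge5$ we have $\kappa_m\le\frac{63}{256}<\frac14$. Finally, $\kappa_m=(1+o(1))/\sqrt{\pi m}$ by Stirling's formula.
\end{proof}

\section{Kronecker Products via Loops}\label{sec:reduction}
In this section we derive Theorem \ref{thm:kron} from Theorem \ref{thm:loops}. We begin by showing that $J_2$ is the worst choice of $B$.

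\begin{lemma}\label{lem:B}
For every nonnegative $B$ of order $2$,
$$\per(A\otimes B)\le\Big(\frac{\per(B)}2\Big)^m\per(A\otimes J_2).$$
Equality holds if $b_{11}b_{22}=b_{12}b_{21}$. Conversely, if $\per(B)>0$ and $\per(A\otimes J_2)>2^m\per(A)^2$, then equality holds only in this case.
\end{lemma}

\begin{proof}
Let $\alpha\defeq b_{11}b_{22}$ and $\beta\defeq b_{12}b_{21}$, so that $\per(B)=\alpha+\beta$. Introduce variables $X_j,Y_j$, and put $U_i\defeq\sum_ja_{ij}X_j$ and $V_i\defeq\sum_ja_{ij}Y_j$. Then $\per(A\otimes B)$ is the coefficient of $\prod_jX_jY_j$ in
$$\prod_{i=1}^m(b_{11}U_i+b_{12}V_i)(b_{21}U_i+b_{22}V_i)
=\prod_{i=1}^m\big(b_{11}b_{21}U_i^2+(\alpha+\beta)U_iV_i+b_{12}b_{22}V_i^2\big).$$
A term of this product can contribute only if it has degree $m$ in the variables $X_j$. It must therefore choose $U_i^2$ and $V_i^2$ equally often, say $r$ times each. Hence
$$\per(A\otimes B)=\sum_{0\le r\le m/2}C_r\,(\alpha+\beta)^{m-2r}(\alpha\beta)^r,$$
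where the numbers $C_r\ge0$ depend only on $A$, and $C_0=\per(A)^2$. In particular, $\per(A\otimes J_2)=2^m\sum_rC_r4^{-r}$.

The inequality now follows from $\alpha\beta\le(\alpha+\beta)^2/4$, which is an equality exactly when $\alpha=\beta$. If $\per(A\otimes J_2)>2^m\per(A)^2$, then $C_r>0$ for some $r\ge1$. When also $\alpha+\beta>0$ and $\alpha\ne\beta$, the bound on this term is strict.
\end{proof}

\noindent
Next we express $\per(A\otimes J_2)$ through loops. Expansions of this kind are standard, see \cite{Csikvari,NgVontobel,HKV}.

\begin{lemma}\label{lem:formula}
If $\per(A)>0$, then $\per(A\otimes J_2)=2^m\per(A)^2\,\E[2^{m-c}]$. If $\per(A)=0$, then $\per(A\otimes J_2)=0$.
\end{lemma}

\begin{proof}
To a permutation of $[m]\times[2]$ associate the matrix $T\in\mathcal T$ in which $T_{ij}$ counts the elements of $\{i\}\times[2]$ that are sent into $\{j\}\times[2]$. The weight of the permutation in $A\otimes J_2$ is $A^T$. The number of permutations with a given $T$ is
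$$\frac{(2!)^m(2!)^m}{\prod_{i,j}T_{ij}!}=4^m\,2^{-d(T)}=4^m\cdot 2^{k(T)}\cdot2^{-(d(T)+k(T))}.$$
By Lemma \ref{lem:super}, exactly $2^{k(T)}$ pairs $(\pi,\sigma)$ give rise to $T$, and each has $d(T)+k(T)$ loops. Writing $c(\pi,\sigma)$ for the number of loops, we obtain
$$\per(A\otimes J_2)=4^m\sum_{\pi,\sigma\in S_m}w(\pi)w(\sigma)\,2^{-c(\pi,\sigma)}.$$
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kron}, assuming Theorem \ref{thm:loops}]
If $\per(A)=0$, the two lemmas give $\per(A\otimes B)=0$. Otherwise they give
$$\per(A\otimes B)\le\per(A)^2\per(B)^m\,\E[2^{m-c}],$$
and \eqref{eq:main} follows from \eqref{eq:loops}. For $m=1$, \eqref{eq:main} is an identity. For $m\ge2$, by \eqref{eq:cycle}, it is an equality whenever $A$ is a balanced cycle and $b_{11}b_{22}=b_{12}b_{21}$. So the constant is the best possible.

Now let $m\ge4$, and suppose that equality holds with $\per(A),\per(B)>0$. Then \eqref{eq:loops} is an equality, so $A$ is a balanced cycle. In particular $\E[2^{m-c}]>1$, and the last part of Lemma \ref{lem:B} gives $b_{11}b_{22}=b_{12}b_{21}$.
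\end{proof}

\section{Linear Constraints on Loop Types}\label{sec:constraints}
From now on $\per(A)>0$. In this section we collect linear inequalities for the probabilities $p_\lambda$ that hold for every $A$.

\subsection{Two Rows on a Common Loop}

\begin{lemma}\label{lem:half}
For any two rows $u\ne v$, $\P[u\sim v]\le\frac12$. Consequently, for $m\ge2$,
\begin{equation}\label{eq:half}
\E[e]\le\frac12\binom m2\qquad\text{and}\qquad p_{(m)}\le\frac12.
\end{equation}
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{eq:switch}
\per(A_{uu})\per(A_{vv})=2\per(A)^2\,\P[u\sim v].
\end{equation}
The first claim then follows from Theorem \ref{thm:AF}.

Call a set of edges \emph{$u$-heavy} if it covers row $u$ twice, misses row $v$, and covers every other row and every column once. Define \emph{$v$-heavy} sets by exchanging $u$ and $v$. The two edges at $u$ can be assigned to the two equal rows of $A_{uu}$ in two ways. So $\per(A_{uu})$ is twice the total weight of the $u$-heavy sets, and likewise for $v$. The left side of \eqref{eq:switch} is therefore
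$$4\sum_{T\in\mathcal T}N(T)A^T,$$
where $N(T)$ counts the ways to write $T$ as the sum of a $u$-heavy set $F$ and a $v$-heavy set $F'$.

In such a decomposition, both edges at $u$ lie in $F$ and both edges at $v$ lie in $F'$. At every other vertex, one edge lies in each set. Every component of $T$ is a closed cycle of even length, a doubled edge having length $2$. Along such a cycle the assignment cannot fail to alternate at exactly one vertex. So $N(T)=0$ unless $u$ and $v$ lie in the same component.

Suppose that they do. This component is then a cycle of length at least $4$, and its two arcs from $u$ to $v$ have even length. Alternating along either arc, starting with $F$ at $u$, we arrive at $v$ with $F'$. Hence this component has exactly one valid decomposition. Every other cycle of length at least $4$ has two, and every doubled edge has one. Thus $N(T)=2^{k(T)-1}$, and \eqref{eq:switch} follows from Lemma \ref{lem:super}.

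Summing the first claim over all pairs of rows bounds $\E[e]$. Finally, in a pair of type $(m)$ we have $1\sim2$.
\end{proof}

\subsection{Conditioning on Loops}
The next lemma turns an inequality for small matrices into an inequality for large ones.

\begin{lemma}\label{lem:cond}
Let $1\le j<m$, and let $g$ be a real function on the partitions of $j$. Suppose that $g$ has nonnegative expectation on the type of a random pair, for every nonnegative matrix of order $j$ with positive permanent. Let $\nu$ be a partition of $m-j$. Then a random pair for $A$ satisfies
$$\E\Big[\sum_\Gamma g(\text{\rm type of the loops outside }\Gamma)\Big]\ge0,$$
where $\Gamma$ ranges over the sets of loops whose sizes form the partition $\nu$.
\end{lemma}

\begin{proof}
A set $R$ of rows is a union of loops if and only if $\pi(R)=\sigma(R)$. Consider the triples $(R,\pi_0,\sigma_0)$ in which $|R|=m-j$, the maps $\pi_0,\sigma_0:R\to[m]$ are injections with a common image $C$, and $\sigma_0^{-1}\pi_0$ has cycle type $\nu$. The sets $\Gamma$ correspond bijectively to those triples for which the event
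$$\mathcal E\defeq\{\pi|_R=\pi_0\text{ and }\sigma|_R=\sigma_0\}$$
occurs. So the expectation in the lemma is a sum with one term for each triple. A triple with $\P[\mathcal E]=0$ contributes nothing.

Fix a triple with $\P[\mathcal E]>0$, and let $A'$ be $A$ with the rows in $R$ and the columns in $C$ deleted. Then $\per(A')>0$. The weight of a permutation is a product over the rows. Hence, given $\mathcal E$, the restrictions of $\pi$ and $\sigma$ to $[m]\setminus R$ form a random pair for $A'$. The loops of this pair are the loops outside $\Gamma$. The contribution of the triple is therefore $\P[\mathcal E]$ times the expectation of $g$ for $A'$, which is nonnegative.
\end{proof}

\noindent
For an integer $\ell$ with $m/2\le\ell\le m-2$, let $L_\ell$ be the set of partitions of $m$ that have largest part $\ell$ and at least three parts. Put $\omega_\ell\defeq2$ if $\ell=m/2$, and $\omega_\ell\defeq1$ otherwise.

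\begin{corollary}\label{cor:charge}
For every integer $\ell$ with $m/2\le\ell\le m-2$,
\begin{equation}\label{eq:charge}
\omega_\ell\;p_{(\ell,m-\ell)}\le\sum_{\lambda\in L_\ell}p_\lambda.
\end{equation}
Moreover, if $m=6$, then
\begin{equation}\label{eq:six}
6p_{(3,3)}\le p_{(3,2,1)}+3p_{(3,1,1,1)}\qquad\text{and}\qquad3p_{(2,2,2)}\le p_{(2,2,1,1)}.
\end{equation}
\end{corollary}

\begin{proof}
For $j\ge2$, let $g_j$ be $-1$ on the partition $(j)$ and $+1$ on all other partitions of $j$. By \eqref{eq:half}, $g_j$ satisfies the hypothesis of Lemma \ref{lem:cond}. Apply that lemma with $\nu=(\ell)$ and $g=g_{m-\ell}$. A pair of type $(\ell,m-\ell)$ has $\omega_\ell$ loops of size $\ell$, and each contributes $-1$. Any other pair with a loop of size $\ell$ has at least two further loops, of total size $m-\ell\le\ell$. Its type therefore lies in $L_\ell$, it has exactly one loop of size $\ell$, and it contributes $+1$. This proves \eqref{eq:charge}.

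Now let $m=6$. Take $\nu=(3)$ and $g=3-2e$, which is admissible by \eqref{eq:half}. The values of $g$ on $(3)$, $(2,1)$ and $(1,1,1)$ are $-3$, $1$ and $3$. A pair of type $(3,3)$ offers two choices of $\Gamma$, and we obtain the first inequality in \eqref{eq:six}. For the second, take $\nu=(2,2)$ and $g=g_2$. There are three choices of $\Gamma$ for the type $(2,2,2)$ and one for the type $(2,2,1,1)$.
\end{proof}

\section{The Certificate}\label{sec:certificate}
In this section we prove Theorem \ref{thm:loops}. The main step is the following statement.

\begin{proposition}\label{prop:main}
Inequality \eqref{eq:loops} holds for every $m\ge1$. If $m\ge4$ and equality holds, then $p_\lambda=0$ for every proper hook $\lambda$.
\end{proposition}

\noindent
For $m=1$ both sides of \eqref{eq:loops} equal $1$, so let $m\ge2$. For a partition $\lambda$ of $m$, define
\begin{equation}\label{eq:x}
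x(\lambda)\defeq\frac{e(\lambda)}{\binom m2}=\frac{\sum_i\lambda_i^2-m}{m(m-1)},
\qquad
s(\lambda)\defeq1+(2^{m-1}-1)\,x(\lambda)-2^{m-c(\lambda)}.
\end{equation}
We call $s(\lambda)$ the \emph{slack} of $\lambda$. Note that $s$ vanishes on $(m)$ and on $(1^m)$. Let $S\defeq\sum_\lambda p_\lambda s(\lambda)$. By \eqref{eq:half} the expectation of $x$ is at most $\frac12$, so
\begin{equation}\label{eq:reduce}
\E\big[2^{m-c}\big]\le2^{m-2}+\tfrac12-S.
\end{equation}
For $m\ge5$ we will bound $S$ from below by a nonnegative combination of the $p_\lambda$ in which every proper hook has a positive coefficient. By \eqref{eq:reduce}, this proves both parts of Proposition \ref{prop:main}.

\subsection{Orders at Least Seven}
Throughout this subsection $m\ge7$. Put $r(\lambda)\defeq x(\lambda)-2^{1-c(\lambda)}$. Then
\begin{equation}\label{eq:sr}
s(\lambda)=2^{m-1}r(\lambda)+\big(1-x(\lambda)\big),
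\end{equation}
and $1-x(\lambda)>0$ unless $\lambda=(m)$. By the Cauchy--Schwarz inequality $\sum_i\lambda_i^2\ge m^2/c$, where $c=c(\lambda)$. Hence
\begin{equation}\label{eq:CS}
x(\lambda)\ge\frac{m-c}{c\,(m-1)}.
\end{equation}
We first show that only partitions with two parts can have negative slack.

\begin{lemma}\label{lem:many}
If $c(\lambda)\ge3$, then $s(\lambda)\ge0$. If $4\le c(\lambda)\le m-1$, or if $\lambda=(m-1,1)$, then $s(\lambda)>0$.
\end{lemma}

\begin{proof}
For $\lambda=(m-1,1)$ we have $x=(m-2)/m>\frac12$. So $r>0$, and \eqref{eq:sr} applies. We treat the remaining partitions according to $c=c(\lambda)$.

If $c=m$, then $s=0$. If $c=m-1$, then $e=1$ and $s=(2^{m-1}-1)/\binom m2-1>0$.

Let $4\le c\le m-2$, and put $h(c)\defeq2^{c-1}(m-c)/c$. For $4\le c\le m-3$,
$$\frac{h(c+1)}{h(c)}=2\cdot\frac c{c+1}\cdot\frac{m-c-1}{m-c}\ge2\cdot\frac45\cdot\frac23>1.$$
Thus $h(c)\ge h(4)=2(m-4)\ge m-1$ on the whole range. By \eqref{eq:CS} this gives $r\ge0$, and so $s>0$.

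Finally, let $c=3$. If $m\ge9$, then \eqref{eq:CS} gives $x\ge\frac14$, so $r\ge0$. For $m=7,8$ we use that $e$ is an integer and that $e\ge m(m-3)/6$ by \eqref{eq:CS}. For $m=8$ we get $e\ge7$, so again $x\ge\frac14$. For $m=7$ we get $e\ge5$, so $s=1+3e-16\ge0$.
\end{proof}

\noindent
Next we show that the partitions on the right side of \eqref{eq:charge} can pay for the one on the left.

\begin{lemma}\label{lem:long}
Let $m/2\le\ell\le m-2$ and $\lambda\in L_\ell$. Then
$$s(\lambda)>0\qquad\text{and}\qquad\omega_\ell\,s(\lambda)+s(\ell,m-\ell)>0.$$
\end{lemma}

\begin{proof}
By \eqref{eq:sr} it suffices to prove that $r(\lambda)\ge0$ and $\omega_\ell\,r(\lambda)+r(\ell,m-\ell)\ge0$. Inequality \eqref{eq:CS} with $c=2$ gives
\begin{equation}\label{eq:two}
r(\ell,m-\ell)\ge-\frac1{2(m-1)}.
\end{equation}

\smallskip\noindent
{\bf Case 1: $c(\lambda)\ge4$.} Counting only the pairs inside the largest part,
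$$x(\lambda)\ge\frac{\ell(\ell-1)}{m(m-1)}\ge\frac{m-2}{4(m-1)},\qquad\text{so}\qquad
r(\lambda)\ge\frac18-\frac1{4(m-1)}>0.$$
Together with \eqref{eq:two} and $\omega_\ell\ge1$, this gives
$$\omega_\ell\,r(\lambda)+r(\ell,m-\ell)\ge\frac18-\frac3{4(m-1)}\ge0.$$

\smallskip\noindent
{\bf Case 2: $c(\lambda)=3$ and $\ell=m/2$.} Here $m$ is even, so $m\ge8$, and $\omega_\ell=2$. We have $\sum_i\lambda_i^2\ge\frac{m^2}4+\frac{m^2}8$. Hence \eqref{eq:x} gives
$$r(\lambda)\ge\frac18-\frac5{8(m-1)}>0,\qquad\text{and so}\qquad
2r(\lambda)+r(\ell,m-\ell)\ge\frac14-\frac7{4(m-1)}\ge0.$$

\smallskip\noindent
{\bf Case 3: $c(\lambda)=3$ and $\ell\ge(m+1)/2$.} We have $\sum_i\lambda_i^2\ge\ell^2+\frac12(m-\ell)^2$. Both this expression and $\ell^2+(m-\ell)^2$ increase with $\ell$ for $\ell\ge m/2$. Evaluating them at $\ell=(m+1)/2$ gives
$$\sum_i\lambda_i^2-m\ge\frac38(m-1)^2\qquad\text{and}\qquad\ell^2+(m-\ell)^2-m\ge\frac12(m-1)^2.$$
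Therefore $r(\lambda)\ge\frac18-\frac3{8m}>0$ and $r(\ell,m-\ell)\ge-\frac1{2m}$. Their sum is at least $\frac18-\frac7{8m}\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} for $m\ge7$]
For $m/2\le\ell\le m-2$, put
$$y_\ell\defeq\frac{\max\{0,\,-s(\ell,m-\ell)\}}{\omega_\ell}.$$
By Corollary \ref{cor:charge},
$$p_{(\ell,m-\ell)}\,s(\ell,m-\ell)\ge-y_\ell\,\omega_\ell\,p_{(\ell,m-\ell)}\ge-y_\ell\sum_{\lambda\in L_\ell}p_\lambda.$$
This covers every partition with two parts except $(m-1,1)$. The sets $L_\ell$ are disjoint. Let $L'$ be the set of partitions that have at least three parts and largest part less than $m/2$. Then
$$S\ge p_{(m-1,1)}\,s(m-1,1)+\sum_\ell\sum_{\lambda\in L_\ell}p_\lambda\big(s(\lambda)-y_\ell\big)+\sum_{\lambda\in L'}p_\lambda\,s(\lambda).$$
The first coefficient is positive by Lemma \ref{lem:many}. Those in the double sum are positive by Lemma \ref{lem:long}. Those in the last sum are nonnegative by Lemma \ref{lem:many}. A proper hook in $L'$ has more than $m/2+1>4$ parts and at most $m-1$ parts, so its coefficient is positive too.
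\end{proof}

\subsection{Orders at Most Six}

\begin{proof}[Proof of Proposition \ref{prop:main} for $2\le m\le6$]
We take the orders in turn.

\medskip\noindent
{\bf Orders 2 and 3.} The only partition other than $(m)$ and $(1^m)$ is $(2,1)$, and $s(2,1)=1+1-2=0$. Hence $S=0$, and \eqref{eq:reduce} gives the bound.

\medskip\noindent
{\bf Order 4.} Here we argue directly. On the partitions $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$, the values of $2^{4-c}$ are $8,4,4,2,1$ and the values of $1+e$ are $7,4,3,2,1$. Hence
$$\E\big[2^{4-c}\big]=1+\E[e]+p_{(4)}+p_{(2,2)}.$$
We have $\E[e]\le3$ by \eqref{eq:half}, $\;2p_{(2,2)}\le p_{(2,1,1)}$ by \eqref{eq:charge}, and $p_{(4)}+p_{(2,1,1)}\le\frac12$ by Lemma \ref{lem:sign}. Therefore
$$\E\big[2^{4-c}\big]\le\frac92-\frac12\,p_{(2,1,1)}.$$
If the left side equals $\frac92$, then $p_{(2,1,1)}=p_{(2,2)}=0$ and $p_{(4)}=\frac12$. Now $3\ge\E[e]=6p_{(4)}+3p_{(3,1)}$ forces $p_{(3,1)}=0$.

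\medskip\noindent
{\bf Order 5.} We have $2s=2+3e-2^{6-c}$, which takes the following values.
$$\begin{array}{c|ccccc}
\lambda&(4,1)&(3,2)&(3,1,1)&(2,2,1)&(2,1^3)\\\hline
e&6&4&3&2&1\\
2s&4&-2&3&0&1
\end{array}$$
By \eqref{eq:charge}, $p_{(3,2)}\le p_{(3,1,1)}$. Hence
$$2S\ge4p_{(4,1)}+p_{(3,1,1)}+p_{(2,1^3)}.$$

\medskip\noindent
{\bf Order 6.} We have $15s=15+31e-15\cdot2^{6-c}$, which takes the following values.
$$\begin{array}{c|ccccccccc}
\lambda&(5,1)&(4,2)&(3,3)&(4,1,1)&(3,2,1)&(2,2,2)&(3,1^3)&(2,2,1,1)&(2,1^4)\\\hline
e&10&7&6&6&4&3&3&2&1\\
15s&85&-8&-39&81&19&-12&48&17&16
\end{array}$$
By \eqref{eq:charge} and \eqref{eq:six},
$$8p_{(4,2)}\le8p_{(4,1,1)},\qquad39p_{(3,3)}\le\tfrac{13}2p_{(3,2,1)}+\tfrac{39}2p_{(3,1^3)},\qquad12p_{(2,2,2)}\le4p_{(2,2,1,1)}.$$
Hence
$$15S\ge85p_{(5,1)}+73p_{(4,1,1)}+\tfrac{25}2p_{(3,2,1)}+\tfrac{57}2p_{(3,1^3)}+13p_{(2,2,1,1)}+16p_{(2,1^4)}.$$
For both $m=5$ and $m=6$, every proper hook has a positive coefficient, as required.
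\end{proof}

\subsection{Proof of Theorem \ref{thm:loops}}
The inequality is part of Proposition \ref{prop:main}, and balanced cycles attain it by \eqref{eq:cycle}. It remains to show that nothing else does when $m\ge4$.

Suppose that equality holds. By Proposition \ref{prop:main}, no two permutations of positive weight form a pair whose type is a proper hook. Since $\E[2^{m-c}]>1$, there are distinct permutations $\pi,\sigma$ of positive weight. They have a loop $R$ of size $\ell\ge2$. Let $\sigma'$ agree with $\sigma$ on $R$ and with $\pi$ elsewhere. As $\pi(R)=\sigma(R)$, this is a permutation. It has positive weight, and $(\pi,\sigma')$ has type $(\ell,1^{m-\ell})$. Hence $\ell=m$. After permuting rows and columns, we may assume that $\pi(i)=i$ and $\sigma(i)=i+1$ modulo $m$.

Assume that $a_{ij}>0$ for some $j\notin\{i,i+1\}$. Let $\rho$ be the cyclic permutation
$$i\mapsto j\mapsto j+1\mapsto\cdots\mapsto i-1\mapsto i,$$
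fixing all other indices. It has positive weight, and its length is between $2$ and $m-1$. So the type of $(\rho,\pi)$ is a proper hook, a contradiction.

Thus the positive entries of $A$ are exactly the $a_{ii}$ and $a_{i,i+1}$. By \eqref{eq:cycle}, equality forces $A$ to be a balanced cycle. This completes the proof of Theorem \ref{thm:loops}, and with it the proofs of Theorem \ref{thm:kron} and Corollary \ref{cor:false}.\qed

\appendix

\section{Omitted Proofs}\label{sec:omit}

\subsection{Superimposing Two Matchings}

\begin{proof}[Proof of Lemma \ref{lem:super}]
A pair with $P_\pi+P_\sigma=T$ is a splitting of $T$ into an ordered pair of perfect matchings, and it can be chosen separately on each component. A doubled edge must belong to both matchings. On a cycle of even length at least $4$ the two matchings must alternate, which they can do in exactly two ways. This gives $2^{k(T)}$ pairs, and each has $w(\pi)w(\sigma)=A^T$.

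The map $\sigma^{-1}\pi$ moves from a row along its $\pi$-edge to a column, and from there along the $\sigma$-edge to a row. Iterating it visits exactly the rows of one component of $T$.
\end{proof}

\subsection{The Parity of the Number of Loops}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
A permutation of $[m]$ with $c$ cycles has sign $(-1)^{m-c}$. By the independence of $\pi$ and $\sigma$,
$$\E\big[(-1)^{m-c}\big]=\E\big[\operatorname{sgn}(\pi)\big]\,\E\big[\operatorname{sgn}(\sigma)\big]=\Big(\frac{\det(A)}{\per(A)}\Big)^2\ge0.$$
Hence $m-c$ is odd with probability at most $\frac12$.
\end{proof}

\end{document}
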